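\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}
\newcommand{\HH}{{\cal H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{A Kneser Multicoloring Theorem\\ with a Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Stahl (1976) conjectured that $qn-2r$ colors are needed to give each vertex
of the Kneser graph $\KG(n,k)$ a set of $qk-r$ colors, $0\le r<k$, with
disjoint color sets on adjacent vertices. The case $q=1$ is equivalent to
Lov\'asz' theorem. For large~$n$, the general lower bound in the literature
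misses the conjectured value by about~$k^2$.

We prove the lower bound $qn-\gamma r-77$ for all parameters, where
$\gamma=\frac{3+\sqrt5}2=2.618\ldots$; the conjecture itself remains open.
The proof rests on a sharp extension of the biased Erd\H os--Ko--Rado theorem:
for $p\le1/\gamma$, the members of an intersecting family that lie in a
$p$-random set have expected covering number at most~$p$.
As a by-product, $\chi(\KG(n,k))\ge n-\gamma(k-1)$ follows by counting alone,
without any form of the Borsuk--Ulam theorem.
\end{abstract}

\section{Introduction}

An \emph{$m$-fold coloring} of a graph $G$ assigns a set of $m$ colors to
each vertex, so that adjacent vertices get disjoint sets; $\chi_m(G)$ is
the least total number of colors that permits this. For the Kneser graph
$\KG(n,k)$, in which the $k$-subsets of~$[n]$ are adjacent when disjoint,
Stahl \cite{St1} conjectured that
\begin{equation}\tag{S}\label{eq:S}
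\chi_{qk-r}(\KG(n,k))\ =\ qn-2r
\qquad\text{for } n\ge2k,\ \ q\ge1,\ \ 0\le r<k.
\end{equation}
This would decide for any two Kneser graphs whether there is a homomorphism
from one to the other.

Stahl established ``$\le$,'' and showed that the case $q=1$ is equivalent to
Kneser's conjecture, which Lov\'asz \cite{Lo} proved soon afterwards.
Equality is also known for $r=0$ and for $n\le2k+1$ \cite{St1},
for $k\le3$ \cite{St2}, for $(n,k)=(10,4)$ by Kincses et al.\ \cite{KMMOZ},
and for $r\le\frac k{n-2k}$ by Oszt\'enyi \cite{Os} and
van den Heuvel \& Xu \cite{HX}. Two bounds are available for all parameters.
The Erd\H os--Ko--Rado theorem \cite{EKR} gives
\begin{equation}\label{eq:frac}
\chi_{qk-r}(\KG(n,k))\ \ge\ qn-\tfrac nk\,r
\end{equation}
(see \cite{HX} for this and for a refinement), which deteriorates as $n$ grows.
Following work of Chv\'atal, Garey \& Johnson \cite{CGJ} and
Frankl \& F\"uredi \cite{FF}, Stahl \cite{St2} obtained
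\[
\chi_{qk-r}(\KG(n,k))\ \ge\ qn-2r-(k^2-3k+4).
\]

The proofs of Kneser's conjecture have been of little help for $q\ge2$.
This includes the combinatorial proofs by Matou\v sek \cite{Mat} and
Ziegler \cite{Zi}, which replace the Borsuk--Ulam theorem by Tucker's lemma:
the resulting bound is $\chi_m\ge n-2k+2m$, in which the coefficient of~$n$
stays~$1$. One is thus led to ask how far one gets by counting alone.
For $q=1$, an argument of Alon and of Szemer\'edi \cite[App.~B]{MY},
based on a theorem of Kleitman \cite{Kl}, misses the chromatic number by
a term of order $k\log\frac nk$.

With $\gamma:=\frac{3+\sqrt5}2=2.618\ldots$, this paper provides
\begin{itemize}\itemsep=-2pt
\item a multicoloring theorem, $\chi_{qk-r}(\KG(n,k))\ge qn-\gamma r-77$,
which determines all multichromatic numbers of all Kneser graphs
to within $0.62\,r+77$ (Theorem~\ref{t:main}),
\item a proof of $\chi(\KG(n,k))\ge n-\gamma(k-1)$, and of a version for
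arbitrary set systems, that uses neither topology nor a parity argument
(Corollary~\ref{c:kneser}), and
\item the inequality behind both of these, an Erd\H os--Ko--Rado theorem for
covering numbers, in which $\gamma$ is the optimal constant
(Lemma~\ref{l:cover}).
\end{itemize}
We do not prove (\ref{eq:S}). Section~\ref{sec:limit} shows that the
inequality on which our argument rests does not hold with any constant
smaller than~$\gamma$.

The scheme of the proof is the deletion method: choose a random set, and
destroy each color on it by removing as few elements as possible.
The work lies in showing that no color is more expensive to destroy
than a star. For this we combine Frankl's shifting technique \cite{Fr} with the
chains of Greene \& Kleitman \cite{GK}. The closest precedent is the theorem of
Frankl \& F\"uredi \cite{FF} that two stars form a largest union of two
intersecting families of $k$-sets if $n>\gamma k$. It involves the same
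constant, and our comparison with a star follows the pattern of such
shifting proofs.

\section{Notation and Tools}

A family $\FF\sse2^{[n]}$ is \emph{intersecting} if $A\cap B\ne\emptyset$ for
all $A,B\in\FF$; it is an \emph{up-set} if it contains all supersets of
its members. For a family $\HH$ of nonempty sets, $\KG(\HH)$ is the graph
on~$\HH$ whose edges are the disjoint pairs. Thus an $m$-fold coloring of
$\KG(\HH)$ with $N$ colors is a list of $N$ intersecting subfamilies,
the \emph{color classes}, that cover each member of $\HH$ exactly $m$ times.

The \emph{covering number} of $\FF$ on a set $X\sse[n]$ is
\[
\tau_\FF(X)\ :=\ \min\{\,|T| : T\sse X,\ X\sm T
\text{ contains no member of }\FF\,\}.
\]
Adding an element to $X$ increases it by $0$ or~$1$. It does not change if
$\FF$ is replaced by the up-set that it generates. For a \emph{star}
$\{A:i\in A\}$ it is $1$ or~$0$, according to whether $i\in X$ or not.
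A \emph{$p$-random set} contains each element of $[n]$ independently with
probability~$p$. We write $\mathbf 1[\,\cdot\,]$ for indicator functions, and fix
\[
\alpha:=\tfrac{\sqrt5-1}2,\qquad\text{so that}\qquad
1+\alpha=\alpha^{-1},\qquad
1-\alpha=\alpha^2=\tfrac\alpha{1+\alpha}=\tfrac1\gamma .
\]

For $i<j$, the \emph{shift} $S_{ij}\FF$ arises by replacing each $A\in\FF$
that contains $j$ but not~$i$ by $(A\sm\{j\})\cup\{i\}$, unless this set is
in $\FF$ already. We use the following standard facts \cite{Fr}.
Shifts preserve the number of members of each size, inclusions between
families, and the properties of being an up-set and of being intersecting.
They satisfy $\partial S_{ij}\GG\sse S_{ij}\partial\GG$, where
$\partial\GG:=\{A\sm\{a\}:a\in A\in\GG\}$. Finitely many shifts turn any
family into a \emph{shifted} one, which is fixed by all~$S_{ij}$.

We also need Katona's shadow theorem \cite{Ka}:
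\emph{If $\GG$ is a family of $s$-sets any two of which share at least $t$
elements, where $1\le t\le s$, and if $s-t\le u\le s$, then at least
$|\GG|\binom{2s-t}u\big/\binom{2s-t}s$ sets of size $u$ are contained
in members of~$\GG$.}

\section{Multicolorings and Covering Numbers}

The upper bound in (\ref{eq:S}) is obtained as follows \cite{St1}.
Taking $q$ copies of every star gives a homomorphism
$\KG(n,k)\to\KG(qn,qk)$. Then one applies, $r$ times, Stahl's homomorphism
$\KG(N,m)\to\KG(N-2,m-1)$.

For the lower bound, we translate a multicoloring into linear inequalities
for covering numbers. Integrality enters in the rounding step of the
next proof.

\begin{lemma}\label{l:count}
Let $\FF_1,\ldots,\FF_N$ be the color classes of a $(qk-r)$-fold coloring of
$\KG(n,k)$, where $0\le r<k$. Then every $X\sse[n]$ with $|X|\ge k$ satisfies
\begin{equation}\label{eq:lin}
\sum_{c=1}^N\tau_{\FF_c}(X)\ \ \ge\ \ q|X|-r .
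\end{equation}
\end{lemma}

\begin{proof}
For each $c$ choose a set $T_c\sse X$ of size $\tau_{\FF_c}(X)$ that meets
all members of $\FF_c$ inside~$X$. Give $x\in X$ the weight
$w(x):=|\{c:x\in T_c\}|$, so that the left-hand side of (\ref{eq:lin}) is the
total weight of~$X$.

Let $A$ consist of $k$ lightest elements of~$X$. If $A$ has color~$c$, then
it meets~$T_c$. Hence $A$ has weight at least $qk-r>(q-1)k$, so one of its
elements has weight at least~$q$. Then all elements of $X\sm A$ have weight
at least~$q$, and the total is at least $qk-r+q(|X|-k)$.
\end{proof}

\section{Kneser's Problem by Counting}

The biased form of the Erd\H os--Ko--Rado theorem says that for
$p\le\frac12$, a $p$-random set contains a member of a given intersecting
family with probability at most~$p$. In other words,
$\EE\min\{\tau_\FF(X),1\}\le p$. In a smaller range of~$p$, the truncation
at~$1$ can be dropped.

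\begin{lemma}[Covering lemma]\label{l:cover}
Let $\FF\sse2^{[n]}$ be intersecting, and let $X$ be a $p$-random set, where
$0<p\le1/\gamma=0.381\ldots$ Then
\[
\EE\,\tau_\FF(X)\ \ \le\ \ p .
\]
\end{lemma}

\noindent
Stars attain equality. The range of $p$ cannot be extended: the three
$2$-subsets of a triple have $\EE\,\tau_\FF(X)=3p^2-p^3$, which
exceeds $p$ for $p>1/\gamma$.
The lemma is proved in Section~\ref{sec:chains}.

\begin{thm}\label{t:abstract}
If $\FF_1,\ldots,\FF_N\sse2^{[n]}$ are intersecting families that satisfy
{\rm(\ref{eq:lin})} for all $X\sse[n]$, then
\[
N\ \ \ge\ \ qn-\gamma r .
\]
\end{thm}

\begin{proof}
Take expectations in (\ref{eq:lin}) for a $p$-random set with $p=1/\gamma$.
The Covering lemma yields $Np\ge qnp-r$.
\end{proof}

\begin{cor}\label{c:kneser}
Let $\HH\sse2^{[n]}$ be a family of nonempty sets, and let $a$ be the
largest size of a subset of $[n]$ that contains no member of~$\HH$. Then
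$\chi(\KG(\HH))\ge n-\gamma a$. In particular,
\[
\chi(\KG(n,k))\ \ \ge\ \ n-\gamma(k-1).
\]
\end{cor}

\begin{proof}
For the classes of a proper coloring we have
$\sum_c\tau_{\FF_c}(X)\ge\tau_\HH(X)\ge|X|-a$ for all~$X$.
Apply Theorem~\ref{t:abstract} with $q=1$ and $r=a$.
\end{proof}

\begin{small}\begin{quote}
\emph{With topology} one does better here. Dol'nikov's theorem \cite{Dol},
\cite[Sect.~4]{Zi} implies the bound $n-2a$, which for $\KG(n,k)$ is exact.
So Corollary~\ref{c:kneser} is of interest only for its proof, which
has the advantage of working for every~$q$.
\end{quote}\end{small}

\section{A Multicoloring Theorem}

\begin{thm}\label{t:main}
For all $n\ge2k$, $q\ge1$ and $0\le r<k$,
\[
qn-\gamma r-77\ \ \le\ \ \chi_{qk-r}(\KG(n,k))\ \ \le\ \ qn-2r .
\]
The term $77$ may be omitted if $n\le\gamma k$, and also if $n$ exceeds a
bound that depends only on~$r$.
\end{thm}

This does not follow from Theorem~\ref{t:abstract}, because
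Lemma~\ref{l:count} says nothing about sets with fewer than $k$ elements.
Such sets may be rare, but each of them can violate (\ref{eq:lin}) by an
amount that grows with~$q$. We therefore need a version of the
Covering lemma for a random set that is never that small.

\begin{lemma}[Truncated covering lemma]\label{l:trunc}
Let $k\ge2$ and $n\ge\gamma k$. Choose $X\sse[n]$ with probability
proportional to $\pi(|X|)$, where
\[
\pi(t)\ :=\ \begin{cases}
\alpha^k+\alpha^{k-7}&\text{for } t=k,\\
\alpha^t&\text{for } k<t\le n-k,\\
0&\text{otherwise.}\end{cases}
\]
Then
\begin{enumerate}\itemsep=-1pt
\item[\rm(i)] $\EE\,\tau_\FF(X)\le\frac1n\,\EE|X|$ for every intersecting family
$\FF$ of $k$-subsets of~$[n]$,
\item[\rm(ii)] $\EE|X|\ge n/\gamma-\alpha^{-7}$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bfseries Proof of Theorem~\ref{t:main}]
Only the lower bound remains to be shown. Consider a $(qk-r)$-fold coloring
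with $N=qn-\Delta$ colors, where we may assume that $\Delta>0$.
By (\ref{eq:frac}) we have $\Delta\le rn/k\le n$. This settles the case
$n\le\gamma k$, and it shows that $r\ge1$, so $k\ge2$.

For $n>\gamma k$, take expectations in Lemma~\ref{l:count} for the random
set of Lemma~\ref{l:trunc}. With $\mu:=\EE|X|$, part (i) gives
$N\mu/n\ge q\mu-r$, that is, $\Delta\mu\le rn$. By part~(ii), and since
$\gamma=\alpha^{-2}$,
\begin{equation}\label{eq:delta}
\Delta\ \ \le\ \ \gamma r+\alpha^{-9}\,\frac\Delta n .
\end{equation}
As $\Delta\le n$ and $\alpha^{-9}=76.01\ldots$, we get $\Delta\le\gamma r+77$.
Substituting this into (\ref{eq:delta}) yields
$\Delta\le\gamma r+77(\gamma r+77)/n$. Since $\Delta$ is an integer, it is
at most $\lfloor\gamma r\rfloor$ once $n$ is large in terms of~$r$.
\end{proof}

\section{Symmetric Chains and the Covering Lemmas}\label{sec:chains}

Both covering lemmas compare $\FF$ with the star at the element~$1$.
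For weights $\pi(0),\ldots,\pi(n)\ge0$, put
\[
D_\pi(\FF)\ :=\ \sum_{X\sse[n]}\pi(|X|)\,
\big(\tau_\FF(X)-\mathbf 1[1\in X]\big).
\]
If $X$ is chosen with probability proportional to $\pi(|X|)$, then it
contains $1$ with probability $\frac1n\EE|X|$. So
Lemmas~\ref{l:cover} and~\ref{l:trunc}(i) both assert that
$D_\pi(\FF)\le0$, for two choices of~$\pi$. We may replace $\FF$ by the
up-set it generates. By the next lemma, we may then make it shifted;
neither step creates members smaller than the original ones.

\begin{lemma}\label{l:shift}
If $\FF$ is an intersecting up-set and $S=S_{ij}$ is a shift, then
$D_\pi(S\FF)\ge D_\pi(\FF)$.
\end{lemma}

\begin{proof}
For $d\ge1$ let $\FF^{(d)}:=\{X:\tau_\FF(X)\ge d\}$, so $\FF^{(1)}=\FF$.
Removing an element from $X$ lowers $\tau_\FF(X)$ by at most~$1$, and by
exactly $1$ if the element belongs to an optimal set~$T$. Therefore
$\FF^{(d+1)}$ is the largest family $\GG$ of nonempty sets with
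$\partial\GG\sse\FF^{(d)}$.

We claim that $S(\FF^{(d)})\sse(S\FF)^{(d)}$ for all~$d$. This is clear for
$d=1$, and the induction step is
\[
\partial S(\FF^{(d+1)})\ \sse\ S\,\partial(\FF^{(d+1)})\ \sse\
S(\FF^{(d)})\ \sse\ (S\FF)^{(d)} .
\]
So for all $t$ and~$d$, the shift does not decrease the number of $t$-sets of
covering number at least~$d$. Now sum over $d$ and~$t$.
\end{proof}

From here on, $\FF$ is a shifted intersecting up-set, $\tau:=\tau_\FF$, and
$\FF_0:=\{Y\in\FF:1\notin Y\}$. The following estimate charges everything
to~$\FF_0$: a member of $\FF_0$ adds to the covering numbers, but it
keeps its complement out of~$\FF$.

\begin{lemma}\label{l:split}
We have $D_\pi(\FF)\le\sum_{Y\in\FF_0}e_\pi(Y)$, where
\[
e_\pi(Y)\ :=\ \big(\pi(|Y|)+\pi(|Y|+1)\big)\,\tau(Y)\ -\ \pi(n-|Y|).
\]
\end{lemma}

\begin{proof}
For $Y\sse\{2,\ldots,n\}$ let $\overline Y:=\{2,\ldots,n\}\sm Y$. Then
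\[
\tau(Y\cup\{1\})-1\ \ \le\ \ \tau(Y)-\mathbf 1[\,\overline Y\in\FF\,].
\]
Indeed, this is clear if $\overline Y\notin\FF$; and if $\overline Y\in\FF$,
then its complement $Y\cup\{1\}$ has covering number~$0$.
Multiply by $\pi(|Y|+1)=\pi(n-|\overline Y|)$, add $\pi(|Y|)\tau(Y)$, and
sum over all~$Y$, noting that $\tau(Y)=0$ for $Y\notin\FF_0$.
\end{proof}

We evaluate this sum along the symmetric chains of Greene \& Kleitman
\cite{GK}. Write $Y\sse\{2,\ldots,n\}$ as a $0/1$-word with positions
$2,\ldots,n$. As long as possible, \emph{pair} a $0$ with a $1$ to its right
from which it is separated only by letters that are paired already.
At the end, the unpaired letters read $1\cdots10\cdots0$.
The sets with the same pairs form a chain
\[
Y_0\subset Y_1\subset\ldots\subset Y_h,\qquad |Y_i|=b+i,\qquad 2b+h=n-1,
\]
where $b$ is the number of pairs, and where $Y_i$ has a $1$ in exactly the first
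$i$ of the $h$ unpaired positions. These chains partition
$2^{\{2,\ldots,n\}}$.

Here is the key observation: the earlier a chain enters~$\FF$, the smaller
is the covering number at its top.

\begin{lemma}\label{l:chain}
If $Y_m\in\FF$, then $\tau(Y_h)\le m-1$. In particular, $m\ge2$.
\end{lemma}

\begin{proof}
(1) For any $A,B\in\FF$ there is an $\ell\in[n]$ with
$|A\cap[\ell]|+|B\cap[\ell]|>\ell$. This is well known \cite{Fr}; we recall the
argument. Take a counterexample with $|A\cap B|$ minimal, and let
$j:=\min(A\cap B)$. Since $|A\cap[j]|+|B\cap[j]|\le j$, some $i<j$ lies in
neither set. Replacing $j$ by $i$ in~$A$ gives a member of $\FF$ that is
disjoint from $B$ below~$j$, and leaves the counts for $\ell\ge j$ unchanged.
This is a counterexample with a smaller intersection.
\\[1mm]
(2) Let $d:=\tau(Y_h)\ge1$, and remove the $d-1$ smallest elements from~$Y_h$.
The remaining set $Z$ is still in~$\FF$. Choose $\ell$ according to (1) for
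$Y_m$ and~$Z$. Then $Z$ meets~$[\ell]$, so all the removed elements lie
in~$[\ell]$, and thus
\[
|Y_m\cap[\ell]|+|Y_h\cap[\ell]|\ \ \ge\ \ \ell+d .
\]
(3) Now count the left-hand side along the $\ell-1$ positions $2,\ldots,\ell$.
A paired~$1$ contributes~$2$, but it is preceded by its partner, which
contributes~$0$. The first $m$ unpaired positions contribute $2$ each, the
later ones $1$ each. So the left-hand side is at most $\ell-1+m$, and
$d\le m-1$ follows.
\end{proof}

\begin{proof}[\bfseries Proof of the Covering lemma \ref{l:cover}]
Here $\pi(t)=x^t$ with $x:=\frac p{1-p}\le\alpha$, so $x+x^2\le1$.
By Lemma~\ref{l:split} it suffices to show that for every chain that
meets~$\FF$, say in $Y_m,\ldots,Y_h$, we have
\begin{equation}\label{eq:chain}
\sum_{i=m}^h e_\pi(Y_i)\ \ \le\ \ 0 .
\end{equation}
Put $G:=1+x+\ldots+x^{h-m}$. As $n-|Y_h|=b+1$, the negative terms add up to
\[
\sum_{i=m}^h x^{\,n-|Y_i|}\ \ =\ \ x^{b+1}G .
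\]
From $\tau(Y_{m-1})=0$ and Lemma~\ref{l:chain} we get
$\tau(Y_{m+s})\le\min\{s+1,m-1\}$ for $0\le s\le h-m$. This minimum is the
coefficient of $x^s$ in the polynomial $(1+x+\ldots+x^{m-2})\,G$.
Hence the positive terms add up to
\begin{align*}
(1+x)\,x^{b+m}\sum_{s=0}^{h-m}\tau(Y_{m+s})\,x^s
\ &\le\ (1+x)\,x^{b+m}\,(1+x+\ldots+x^{m-2})\,G\\
&\le\ (1+x)^{m-1}x^{b+m}\,G\\[1mm]
&=\ (x+x^2)^{m-1}\,x^{b+1}G\ \ \le\ \ x^{b+1}G .
\end{align*}
This proves (\ref{eq:chain}).
\end{proof}

\begin{proof}[\bfseries Proof of the Truncated covering lemma \ref{l:trunc}]
Write $\pi=\pi_0+\alpha^{k-7}\pi_1$, where
$\pi_0(t):=\alpha^t\,\mathbf 1[k\le t\le n-k]$ and $\pi_1(t):=\mathbf 1[t=k]$.
The truncation spoils (\ref{eq:chain}) for the long chains, and the extra
weight on the $k$-sets will pay for this. All members of our up-set $\FF$
have size at least~$k$. Let $g_t$ be the number of $t$-sets in~$\FF_0$.
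\\[2mm]
(1) \emph{We have $D_{\pi_0}(\FF)\le\alpha^{k-5}g_{n-k}$.}

Consider first a chain with $b\ge k-1$. Its members in $\FF$ satisfy
$k\le|Y|\le n-1-b\le n-k$, so the truncation does not affect the negative
terms $\pi_0(n-|Y|)$. It can only decrease the positive ones. By
(\ref{eq:chain}) for $x=\alpha$, such a chain contributes at most $0$ to the
sum in Lemma~\ref{l:split}.

A chain with $b\le k-2$ contains a set of size $n-k$. If this set is not
in~$\FF$, then all members of the chain that lie in $\FF$ are larger, and
the chain contributes~$0$. There are at most $g_{n-k}$ other such chains.
Since $\tau(Y)\le|Y|-k+1$ for $Y\in\FF$, each of them contributes at most
\[
(1+\alpha)\sum_{s\ge0}(s+1)\,\alpha^{k+s}
\ =\ \frac{(1+\alpha)\,\alpha^k}{(1-\alpha)^2}\ =\ \alpha^{k-5}.
\]
(2) \emph{We have $D_{\pi_1}(\FF)\le-\alpha^2g_{n-k}$.}

Lemma~\ref{l:split} gives $D_{\pi_1}(\FF)\le g_k-g_{n-k}$.
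Any two members of $\FF_0$ share at least two elements: if they shared
only~$j$, then replacing $j$ by $1$ in one of them would produce disjoint
members of~$\FF$. So the complements in $\{2,\ldots,n\}$ of the $k$-sets
in~$\FF_0$ have size $s=n-1-k$, and any two of them share at least
$t=n-2k+1$ elements. Each $(k-1)$-subset of such a complement is itself the
complement of an $(n-k)$-set in~$\FF_0$. Katona's theorem, with $u=k-1$ and
$2s-t=n-3$, thus yields
\[
g_{n-k}\ \ \ge\ \ g_k\,\frac{\binom{n-3}{k-1}}{\binom{n-3}{k-2}}
\ \ =\ \ g_k\,\frac{n-k-1}{k-1}\ \ \ge\ \ g_k\,\frac{n-k}k
\ \ \ge\ \ (\gamma-1)\,g_k\ \ =\ \ \frac{g_k}\alpha .
\]
Hence $g_k-g_{n-k}\le-(1-\alpha)\,g_{n-k}=-\alpha^2g_{n-k}$.

Together, (1) and (2) give
$D_\pi(\FF)=D_{\pi_0}(\FF)+\alpha^{k-7}D_{\pi_1}(\FF)\le0$, which is~(i).
\\[2mm]
(3) For (ii), put $p:=1/\gamma$ and $c_t:=\binom nt\alpha^t$. From
$(t+1)c_{t+1}=(n-t)\,\alpha\,c_t$ and $(1-p)\alpha=p$ we obtain
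$(t-pn)\,c_t=(1-p)\big(tc_t-(t+1)c_{t+1}\big)$. Summation gives
\[
\sum_{t=k}^{n-k}(t-pn)\,c_t\ \ =\ \ (1-p)\,k\,(c_k-\alpha c_{n-k})\ \ \ge\ \ 0,
\]
because $c_{n-k}=\alpha^{n-2k}c_k$. If $W$ denotes the total weight
$\sum_t\binom nt\pi(t)$, we conclude that
\[
W\,(\EE|X|-pn)\ \ \ge\ \ -\alpha^{-7}(pn-k)\,c_k .
\]
The sequence $c_t$ increases for $t\le pn$, and $k\le pn\le n-k$. Therefore
$W\ge\sum_{k\le t\le pn}c_t\ge(pn-k)\,c_k$, and (ii) follows.
\end{proof}

\section{The Limit of the Method}\label{sec:limit}

One might hope to improve Theorem~\ref{t:abstract} by choosing the set $X$
more cleverly than at random. The following example rules this out.

\begin{example}
For each of the $N=\binom n3$ triples in~$[n]$, take the intersecting family
of its three $2$-subsets. If $|X|=xn$, then
\[
\sum_c\tau_{\FF_c}(X)\ \ =\ \ N(3x^2-x^3)+O(n^2).
\]
Let $p:=1/\gamma$, so that $3p^2-p^3=p$. Put $\theta:=6p-3p^2=1.854\ldots$ and
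$q:=\lceil\theta N/n\rceil$. The function $\theta x-3x^2+x^3$ is concave on
$[0,1]$, and attains its maximum $(\theta-1)p$ at $x=p$. Hence
(\ref{eq:lin}) holds for all~$X$ with $r=(\theta-1)pN+O(n^2)$, while
\[
qn-N\ \ =\ \ (\theta-1)N+O(n)\ \ =\ \ (\gamma-o(1))\,r .
\]
So $\gamma$ is the best possible constant in Theorem~\ref{t:abstract}.
\end{example}

These families are not claimed to come from a multicoloring, and they
give no evidence against (\ref{eq:S}). They suggest that a proof of the conjecture
will have to extract more from a coloring than the inequalities (\ref{eq:lin}).
For $q=1$, the step from $\gamma$ to $2$ is made by Tucker's lemma.
We do not know how to make it for $q\ge2$, even in the weaker form
\[
\chi_{qk-r}(\KG(n,k))\ \ \ge\ \ qn-(2+o(1))\,r\qquad(r\to\infty).
\]
In particular, for $2k<n\le\gamma k$, Theorem~\ref{t:main} adds nothing
to~(\ref{eq:frac}).

\end{document}
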